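# Ground states of the fractional Choquard equation by counting powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of d'Avenia, Siciliano and Squassina on the existence, symmetry, regularity, asymptotics and Morse index of ground states of the fractional Choquard equation. A radially decreasing function in $H^s$ obeys one power bound at the origin and another at infinity. We take the best two exponents for the ground state and insert them once into the equation. This single step gives integrability, boundedness and decay. Beyond basic real and Fourier analysis, the only result used is Riesz's rearrangement inequality.

## 1. Introduction

Let $0<s<1$, $N>2s$, $0<\alpha<N$, $\omega>0$ and $K(x)=|x|^{\alpha-N}$. We consider real weak solutions of

$$(-\Delta)^s u+\omega u=(K*|u|^p)|u|^{p-2}u,\qquad u\in H^s(\mathbb R^N),\tag{1}$$

where

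$$\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2s}.\tag{2}$$

Put

$$\|v\|^2=\|(-\Delta)^{s/2}v\|_2^2+\omega\|v\|_2^2,\qquad D(v)=\int (K*|v|^p)|v|^p,\qquad E(v)=\frac{\|v\|^2}{2}-\frac{D(v)}{2p},$$

and let $\langle\cdot,\cdot\rangle$ be the scalar product of $\|\cdot\|$. Every nonzero solution lies on the Nehari manifold $\mathcal N=\{v\ne0:\|v\|^2=D(v)\}$. A *ground state* is a solution that minimizes $E$ on $\mathcal N$. The *Morse index* of $u$ is the largest dimension of a subspace of $H^s$ on which $E''(u)$ is negative definite.

**Theorem.** *Assume (2). Then (1) has a ground state $u$ with the following properties.*

**(a)** *$u$ is positive, radial and strictly decreasing.*

**(b)** *$u\in L^1\cap L^\infty$. If $s\le 1/2$, then $u\in C^{0,\mu}(\mathbb R^N)$ for every $\mu\in(0,2s)$. If $s>1/2$, then $u\in C^{1,\mu}(\mathbb R^N)$ for every $\mu\in(0,2s-1)$.*

**(c)** *If $p\ge2$, or more generally if $(2-p)(N+2s)<N-\alpha$, then $|x|^{N+2s}u(x)$ has a finite positive limit as $|x|\to\infty$.*

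**(d)** *If $p\ge2$, the Morse index of $u$ is one.*

This contains the main theorem of d'Avenia, Siciliano and Squassina [3, Theorem 1.1]. There $N\ge3$, part (c) is stated for $p\ge2$, and part (d) has the further hypotheses $s>1/2$ and $p<1+(2s+\alpha)/N$.

### Previous proofs

In [3], existence and symmetry follow Moroz and Van Schaftingen [12], using concentration-compactness and polarization. Regularity takes two iterations of Lebesgue exponents in Bessel potential spaces, the second split into the cases $p<2$, $p=2$ and $p>2$. The asymptotics is then quoted from a lemma of Frank, Lenzmann and Silvestre on fractional Schrödinger eigenfunctions [5, Lemma C.2]. The Morse index requires a second minimization problem and a Pohozaev identity, proved through the Caffarelli–Silvestre extension.

Two of these steps have known shortcuts, and I use both. Existence follows from Lieb's rearrangement method [9]; see [7] for its use in fractional Hartree problems. The Morse index follows from the second variation of a homogeneous quotient, as in [4].

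Regularity and decay remain, and the proofs I know treat them by separate theories. Shen, Gao and Yang [13] and Cingolani, Gallo and Tanaka [2] obtain regularity, for more general nonlinearities, from nonlocal Brezis–Kato estimates. The paper [2] then proves two-sided decay bounds covering $p\ge2$. For $p=2$ with a potential, Yang and Yang [14] quote linear $L^\infty$ and Hölder estimates and then bound the solution by a resolvent kernel.

Gallo [6] treats $p<2$, using the regularity theory of [2], barriers and comparison principles. He found the threshold $p_*=(N+\alpha+4s)/(N+2s)$: the ground state is comparable to $|x|^{-N-2s}$ at infinity for $p\ge p_*$, and decays more slowly for $p<p_*$. The condition in (c) is $p>p_*$, so this threshold cannot be lowered.

### What is new

The new point is that both theories can be replaced by one elementary convolution estimate (Lemma 1) and two inequalities between exponents (Lemma 2). These give compactness in Step 1. Applied once to the best exponents of $u$, they give integrability, boundedness and decay together in Step 3, for all $p$ at once.

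The proof therefore needs no Sobolev or Hardy–Littlewood–Sobolev inequality, Bessel potential spaces, Brezis–Kato or Moser argument, comparison principle, or theorem on the decay of eigenfunctions. The wider ranges in (c) and (d) cost nothing extra.

The facts about the Green function in Lemma 3 are known; see [5, Appendix C] and [11]. I prove them from Kato's formula [8], by a representation of the kind used for Linnik densities in [11]. Reading the tail of a solitary wave from the kernel of its convolution equation is a classical idea; see Bona and Li [1].

The argument uses radial monotonicity. It does not address the separate results of [3] on sign-changing solutions, multiplicity and nonexistence.

**Notation.** We write $f\lesssim g$ for $f\le Cg$, and $t_+=\max\{t,0\}$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Gaussian $h_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ has $\hat h_t(\xi)=e^{-t|\xi|^2}$.

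## 2. Counting powers

For $a\ge0$ and $b>0$ let

$$w_{a,b}(x)=\begin{cases}|x|^{-a},&|x|\le1,\\ |x|^{-b},&|x|\ge1.\end{cases}$$

A measurable function $f\ge0$ has **type $(a,b)$** if $f\le C_\varepsilon\, w_{a+\varepsilon,\,b-\varepsilon}$ almost everywhere for every small $\varepsilon>0$.

Types add when functions are multiplied. If $f$ has type $(a,b)$ and $r>0$, then $f^r$ has type $(ra,rb)$. A function of type $(a,b)$ with $a<N<b$ is integrable.

**Lemma 1.** *Let $f$ and $g$ have types $(a,b)$ and $(c,d)$, with $\max\{a,c\}<N<b+d$. Then $f*g$ has type*

$$\big((a+c-N)_+,\ \min\{b,\ d,\ b+d-N\}\big).$$

*Proof.* The hypotheses are strict inequalities, and the resulting type depends continuously on the exponents. So we may assume $f=w_{a,b}$ and $g=w_{c,d}$.

If $|y|\le|x-y|$, then $|x-y|\ge\max\{|x|/2,|y|\}$, and hence $f(x-y)\lesssim\min\{f(x),f(y)\}$. On the complementary region, substitute $y\mapsto x-y$ and exchange $f$ and $g$. With $r=|x|$ this gives

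$$(f*g)(x)\lesssim f(x)\int_{|y|<r}g+g(x)\int_{|y|<r}f+\int_{|y|>r}fg .$$

Up to a factor $C(1+|\log r|)$, the right side is at most $1+r^{N-a-c}$ for $r\le1$, and at most $r^{-b}+r^{-d}+r^{N-b-d}$ for $r\ge1$. ∎

Set $a_0=N/2-s$ and $b_0=N/2$. Hypothesis (2) says exactly that

$$pa_0<\frac{N+\alpha}{2}<pb_0.\tag{3}$$

**Lemma 2.** *Let $0\le a\le a_0$ and $b\ge b_0$. If $v$ has type $(a,b)$, then $(K*v^p)v^{p-1}$ has type $(A(a),B(b))$, where*

$$A(a)=\max\{(2p-1)a-\alpha,\ (p-1)a\},$$

$$B(b)=\min\{(2p-1)b-\alpha,\ (p-1)b+N-\alpha\}.$$

*Moreover,*

$$A(a)<a+2s,\tag{4}$$

$$B(b)>b\quad\text{whenever }(2-p)b<N-\alpha,\text{ in particular whenever }b\le N.\tag{5}$$

*Proof.* The kernel $K$ has type $(N-\alpha,N-\alpha)$, and (3) gives $pa<N$ and $pb>\alpha$. By Lemma 1, $K*v^p$ has type $\big((pa-\alpha)_+,\ \min\{pb,N\}-\alpha\big)$. Multiplying by $v^{p-1}$ gives the first claim.

Since $A$ is convex and $A(0)=0$, it suffices to check (4) at $a_0$. There (3) gives

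$$a_0+A(a_0)=\max\{2pa_0-\alpha,\ pa_0\}<N=2a_0+2s.$$

The first entry in $B(b)$ exceeds $b$, because $2(p-1)b\ge(p-1)N>\alpha$. The second exceeds $b$ exactly when $(2-p)b<N-\alpha$. This holds for $b\le N$, because $2-p<1-\alpha/N$. ∎

**Lemma 3.** *There is a positive, radial, strictly decreasing function $G\in L^1(\mathbb R^N)\cap C^2(\mathbb R^N\setminus\{0\})$ with $\hat G(\xi)=(|\xi|^{2s}+\omega)^{-1}$. It satisfies*

$$|\nabla^kG(x)|\lesssim|x|^{-k}\,w_{N-2s,\,N+2s}(x)\qquad(k=0,1,2),\tag{6}$$

*and $|x|^{N+2s}G(x)\to\kappa\in(0,\infty)$ as $|x|\to\infty$.*

*Proof.* The function $(z^s+\omega)^{-1}$ is holomorphic and bounded on $\mathbb C\setminus(-\infty,0]$, and tends to zero at infinity. Cauchy's formula on a keyhole contour gives, for $\lambda>0$,

$$\frac1{\lambda^s+\omega}=\int_0^\infty\frac{\rho(\tau)}{\lambda+\tau}\,d\tau,\qquad \rho(\tau)=\frac{\sin\pi s}{\pi}\,\frac{\tau^s}{\tau^{2s}+2\omega\tau^s\cos\pi s+\omega^2}>0 .$$

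The density $\rho$ is a rational function of $\tau^s$ that has no pole on $[0,\infty)$ and vanishes at $0$ and $\infty$. The operator $\tau\,d/d\tau$ preserves these properties. Hence

$$|\tau^k\rho^{(k)}(\tau)|\lesssim\min\{\tau^s,\tau^{-s}\}\qquad(k=0,1,2).\tag{7}$$

The function $Y_\tau=\int_0^\infty e^{-\tau t}h_t\,dt$ is positive, radial and strictly decreasing, and $\hat Y_\tau=(|\xi|^2+\tau)^{-1}$. Define $G=\int_0^\infty\rho(\tau)Y_\tau\,d\tau$. Then $\int G=\int_0^\infty\rho(\tau)\tau^{-1}d\tau<\infty$, and $G$ has the stated Fourier transform, sign and monotonicity.

Since $Y_\tau(x)=\tau^{N/2-1}Y_1(\sqrt\tau\,x)$, the substitution $r=\sqrt\tau\,|x|$ gives

$$G(x)=2|x|^{-N}\int_0^\infty\rho\big(r^2/|x|^2\big)\,Y_1(r)\,r^{N-1}\,dr.\tag{8}$$

The two moments $\int|y|^{\pm2s}Y_1=\Gamma(1\pm s)\int|y|^{\pm2s}h_1$ are finite. So (7) allows us to differentiate (8) twice under the integral, and yields (6).

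Finally, $\tau^{-s}\rho(\tau)$ is bounded and has a positive limit as $\tau\to0$. Dominated convergence in (8) gives the limit $\kappa$. ∎

## 3. Proof of the theorem

### Step 1. A radially decreasing optimizer

Let $v^*$ be the symmetric decreasing rearrangement of $|v|$. Riesz's inequality [10, Theorem 3.7] gives

$$\int f\,(k*f)\le\int f^*(k*f^*)$$

whenever $f,k\ge0$ have superlevel sets of finite measure and $k$ is radial and nonincreasing. By Plancherel's theorem, for $v\in L^2$ and a constant $c_s>0$,

$$\|v\|^2=\omega\|v\|_2^2+c_s\int_0^\infty\Big(\|v\|_2^2-\int v\,(h_t*v)\Big)\frac{dt}{t^{1+s}}.\tag{9}$$

Using $h_t>0$, and Riesz's inequality with $k=h_t$ and $k=K$, we get

$$\|v^*\|\le\big\||v|\big\|\le\|v\|,\qquad D(v)\le D(v^*).\tag{10}$$

Now let $v=v^*\in H^s$, $t=|x|^2$ and $\sigma\in\{0,s\}$. The mass of $h_t$ in the ball $\{|y|<|x|\}$ does not depend on $x$. So monotonicity and the Cauchy–Schwarz inequality give

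$$v(x)\lesssim\int vh_t\lesssim\big\||\xi|^\sigma\hat v\big\|_2\,\big\||\xi|^{-\sigma}e^{-t|\xi|^2}\big\|_2\lesssim\|v\|\,|x|^{\sigma-N/2}.$$

In other words,

$$v\le C\|v\|\,W,\qquad W:=w_{a_0,b_0}.\tag{11}$$

By Lemma 2, $(K*W^p)W^p$ has type $(a_0+A(a_0),\,b_0+B(b_0))$, and

$$a_0+A(a_0)<2a_0+2s=N=2b_0<b_0+B(b_0).$$

Hence $D(W)<\infty$. By (10) and (11), the number $\Lambda=\sup\{D(v):\|v\|\le1\}$ is finite and positive, and by homogeneity

$$D(v)\le\Lambda\|v\|^{2p}\qquad(v\in H^s).\tag{12}$$

Take a maximizing sequence with $v_n=v_n^*$ and $\|v_n\|\le1$, so that $v_n\le CW$. By Helly's selection theorem, a subsequence converges pointwise off the origin to a radial nonincreasing function $v\ge0$. Dominated convergence gives $D(v)=\Lambda$ and $v_n\to v$ in $L^1_{\rm loc}$. Thus $v_n\rightharpoonup v$ in $H^s$ and $\|v\|\le1$, so equality holds in (12).

Let $u$ be the positive multiple of $v$ with $\Lambda\|u\|^{2p-2}=1$. Then $D(u)=\Lambda\|u\|^{2p}=\|u\|^2$. Write

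$$F=(K*u^p)\,u^{p-1}.$$

### Step 2. The equation and the Morse index

Fix $v\in H^s$. By (12), the function

$$\psi(t)=\Lambda\|u+tv\|^{2p}-D(u+tv)$$

is nonnegative, and $\psi(0)=0$. For $|t|\le1$, both $|u+tv|^p$ and its $t$-derivative are bounded by $C(u+|v|)^p$. If $p\ge2$, so is its second derivative. Since $D(u+|v|)<\infty$, we may differentiate under the double integral defining $D$ once, and twice if $p\ge2$.

The condition $\psi'(0)=0$ reads

$$\langle u,v\rangle=\int Fv,\tag{13}$$

so $u$ solves (1). On $\mathcal N$ we have $E=(\frac12-\frac1{2p})\|\cdot\|^2$, and (12) gives $\Lambda\|\cdot\|^{2p-2}\ge1$, with equality at $u$. Hence $u$ is a ground state.

Let $p\ge2$. If $\langle u,v\rangle=0$, then $\|u+tv\|^{2p}=(\|u\|^2+t^2\|v\|^2)^p$, and therefore

$$0\le\psi''(0)=2p\|v\|^2-D''(u)[v,v]=2p\,E''(u)[v,v].$$

Every two-dimensional subspace contains such a $v\neq0$, so the Morse index is at most one. Since $E''(u)[u,u]=(2-2p)\|u\|^2<0$, it equals one. This proves **(d)**.

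### Step 3. The best exponents

In (13) take $v=G*\varphi$ with $0\le\varphi\in C_c^\infty$. The theorems of Plancherel and Tonelli give $\int u\varphi=\int(G*F)\varphi$. Thus

$$u=G*F\quad\text{a.e.},$$

and in particular $u>0$.

By (11), $u$ has type $(a_0,b_0)$. Let $a$ be the least number in $[0,a_0]$, and $b$ the greatest number in $[b_0,N+2s]$, such that $u$ has type $(a,b)$. They exist because the conditions at $0$ and at $\infty$ are independent, and the $\varepsilon$ in the definition of type makes each of them closed.

The function $F$ has type $(A(a),B(b))$, with $A(a)<a_0+2s<N$. The function $G$ has type $(N-2s,N+2s)$. By Lemma 1, $u=G*F$ has type

$$\big((A(a)-2s)_+,\ \min\{B(b),\,N+2s\}\big).$$

This cannot improve on $(a,b)$. So (4) forces $a=0$, and either $b=N+2s$ or $B(b)\le b$. In view of (5),

$$a=0,\qquad b>N,\qquad\text{and under the hypothesis of (c),}\quad B(b)>b=N+2s.\tag{14}$$

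Also $A(0)=0$ and $B(b)\ge B(N)>N$. Hence $u$ and $F$ lie in $L^r$ for every $1\le r<\infty$. Both $G$ and $K$ lie in $L^q+L^\infty$ for some $q>1$, so Hölder's inequality shows that $G*F$ and $K*u^p$ are bounded. Therefore

$$u,\ F\in L^1\cap L^\infty .$$

### Step 4. Reading off the conclusions

*Hölder continuity.* If $s\le1/2$, let $g=G$ and $0<\mu<2s$. If $s>1/2$, let $g=\partial_iG$ and $0<\mu<2s-1$. In the second case $g$ is also the distributional derivative of $G$, because $|x|^{N-1}G(x)\to0$ as $x\to0$.

In both cases (6) gives $g\in L^1$ and $|g|+|x||\nabla g|\lesssim|x|^{\mu-N}$. Using the mean value theorem where $|x|>2|z|$, we obtain

$$\|g(\cdot+z)-g\|_1\lesssim\int_{|x|<3|z|}|x|^{\mu-N}dx+|z|\int_{|x|>2|z|}|x|^{\mu-N-1}dx\lesssim|z|^\mu .$$

Since $F$ is bounded, $g*F$ is bounded and $\mu$-Hölder continuous. This function is $u$ in the first case and $\partial_iu$ in the second. This proves **(b)**.

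*Asymptotics.* Under the hypothesis of (c), (14) gives $F(y)=o(|y|^{-N-2s})$. Since $G\in L^1$, the region $|y|>|x|/2$ contributes $o(|x|^{-N-2s})$ to $u(x)=\int G(x-y)F(y)\,dy$.

On the region $|y|\le|x|/2$, the factor $|x|^{N+2s}G(x-y)$ is uniformly bounded, and it tends to $\kappa$ for each fixed $y$. By dominated convergence,

$$\lim_{|x|\to\infty}|x|^{N+2s}u(x)=\kappa\int F\in(0,\infty).$$

This proves **(c)**.

*Strict decrease.* We already know that $u$ is positive, radial and nonincreasing. Let $g$ be $K$ or $G$, and let $f\in L^1\cap L^\infty$ be positive, radial and nonincreasing. Given $|x|<|x'|$, let $y\mapsto y'$ be the reflection that exchanges $x$ and $x'$. Let $H$ be the half-space of points closer to $x$ than to $x'$, so that $0\in H$. Then

$$(g*f)(x)-(g*f)(x')=\int_H\big(g(x-y)-g(x'-y)\big)\big(f(y)-f(y')\big)\,dy .$$

The first factor is positive. The second is nonnegative, since $|y|<|y'|$ on $H$. It does not vanish almost everywhere, since no ball centred at $0$ is invariant under the reflection. So $g*f$ is strictly decreasing.

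Apply this first to $K*u^p$, which shows that $F$ is decreasing, and then to $G*F=u$. This proves **(a)** and completes the proof. ∎

**Remark.** The conclusions hold for every ground state $v$, up to sign and translation. Indeed, $\|v\|=\|u\|$ and $v$ gives equality in (12), hence also in (10). Steps 2–4 therefore apply to $v^*$. By (9), the equality $\||v|\|=\|v\|$ forces $v$ to have one sign. Lieb's strict rearrangement theorem [10, Theorem 3.9] says that, for strictly decreasing $k$, finite equality in Riesz's inequality forces $f$ to be a translate of $f^*$. With $k=K$ and $f=|v|^p$, it shows that $|v|$ is a translate of $v^*$.
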